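# Critical graphs with small high-vertex cliques: a proof without a recoloring sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabern proved that a critical graph with $\chi\ge\Delta\ge6$ is complete if its vertices of degree at least $\chi$ induce a graph of clique number at most $\lfloor\Delta/2\rfloor-2$. Earlier proofs move vertices between the parts of a partition until the process returns to a component it has already visited, and then analyze that return. We give a short proof with no such process. We fix one vertex in each block of the low-vertex subgraph and choose an optimal partition as close as possible to this set.

## 1. Introduction

Graphs are finite and simple. A graph $G$ is *critical* if every proper induced subgraph has smaller chromatic number. Let $\mathcal H(G)$ be the subgraph induced by the vertices of degree at least $\chi(G)$. We give a new proof of the following theorem.

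**Theorem (Rabern [10]).** *If $G$ is critical, $\chi(G)\ge\Delta(G)\ge6$, and $\omega(\mathcal H(G))\le\lfloor\Delta(G)/2\rfloor-2$, then $G=K_{\chi(G)}$.*

### Previous work

Kierstead and Kostochka [6] proved the case in which $\mathcal H(G)$ is edgeless and $\Delta\ge7$. They conjectured that $\Delta\ge6$ suffices, which the theorem confirms. The edgeless case can also be deduced from the edge bound for critical graphs of Kostochka and Yancey [8].

Rabern's original proof uses a recoloring algorithm of Mozhan, with a counter at each vertex. It also needs a minimal counterexample and two extra lemmas for $\Delta=6$. Kostochka, Rabern and Stiebitz [7] used Mozhan's method to improve the clique bound by one for odd $\Delta$. Cranston and Rabern [4] developed the method further and showed that every critical graph with $\chi=\Delta$ has $\omega(\mathcal H(G))\ge\Delta-5$.

The simplest earlier proof of the full theorem that I know is Rabern's second one [11], which also simplifies and extends [7]. It replaces Mozhan's algorithm with Catlin's [3]. Its core is still a sequence of vertex moves between two parts, continued until a leftover component is reused. Three auxiliary partitions are then examined to show that this return is immediate and that the components involved are complete.

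### What is new

We replace the sequence of moves, and the whole analysis of its first return, by one extremal choice. Take a set $I$ with exactly one vertex in each block of the subgraph induced by the vertices of degree $\chi-1$. Among the optimal partitions $(A,B)$, choose one with $A$ closest to $I$. This leads directly to three vertices with the same closed neighborhood, and a greedy coloring finishes the proof.

We never go more than two moves from the chosen partition. There is no minimal counterexample, graph modification or Kempe chain, and $\Delta=6$ needs no separate lemma. The contribution is the proof; we do not reprove the stronger bounds of [4, 7, 11].

The other ingredients are known. Minimizing a weighted edge count over partitions goes back to Lovász [9]. Breaking ties by the number of bad components follows Catlin [3], Bollobás and Manvel [1], and Rabern [11]. The last step, giving two nonadjacent vertices the same color, is standard and also appears in [10, 11].

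### Tools

We use two classical facts.

**Brooks' theorem [2].** *Let $r\ge2$. A graph of maximum degree at most $r$ is $r$-colorable unless some component is $K_{r+1}$, or $r=2$ and some component is an odd cycle.*

**Gallai's lemma [5].** *Let $G$ be critical, and let $L$ be the subgraph induced by the vertices of degree $\chi(G)-1$. Every block of $L$ that contains a triangle is complete.*

A *block* is a maximal connected subgraph with no cut vertex of its own, so bridges and isolated vertices are blocks. Gallai proved that every block of $L$ is complete or an odd cycle. We need only the easy case above, and the appendix proves it. Thus Brooks' theorem is the only coloring result we assume.

## 2. Proof of the theorem

A critical graph is connected, so if $\chi(G)>\Delta(G)$, then $G$ is complete by Brooks' theorem. Suppose therefore that
$$\chi(G)=\Delta(G)=k+1,\qquad k\ge5.$$
We obtain a contradiction by $k$-coloring $G$.

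By criticality, every vertex has degree $k$ or $k+1$. Call it *low* or *high* accordingly. Also, $G$ contains no $K_{k+1}$, since otherwise $G=K_{k+1}$ and $\Delta(G)=k$. Put
$$a=\lfloor k/2\rfloor\ge2,\qquad b=\lceil k/2\rceil\ge3.$$
By hypothesis, every clique has at most $b-2\le a-1$ high vertices.

### Step 1. Good partitions

Let $(A,B)$ be a partition of $V(G)$, with empty parts allowed. An *obstruction* is

- a component of $G[A]$ that is $K_{a+1}$ or, if $a=2$, any odd cycle; or
- a component of $G[B]$ that is $K_{b+1}$.

We identify components with their vertex sets. The hypothesis gives:

$(*)$ *An obstruction in $A$ has two adjacent low vertices. An obstruction in $B$ has at least three low vertices.*

This is immediate for complete graphs. If $a=2$, then no two high vertices are adjacent. An odd cycle cannot alternate between high and low vertices, so it too has two adjacent low vertices.

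Call $(A,B)$ *good* if it minimizes the weight
$$b\,|E(G[A])|+a\,|E(G[B])|$$
and, subject to that, the number of obstructions.

**Lemma.** *Let $(A,B)$ be a good partition.*

1. *It has an obstruction.*
2. *If $x$ is a low vertex of an obstruction, then moving $x$ to the other part gives a good partition. Moreover, if $D$ is a component of that other part containing a neighbor of $x$, then $D+x$ is an obstruction of the new partition.*

*Proof.* Write $d_A(v)$ and $d_B(v)$ for the numbers of neighbors of $v$ in $A$ and $B$. Moving $v$ from $A$ to $B$ changes the weight by $a\,d_B(v)-b\,d_A(v)$. If $d_A(v)>a$, then $d_B(v)\le b$ and this change is negative. Hence $G[A]$ has maximum degree at most $a$. Likewise, $G[B]$ has maximum degree at most $b$. If there were no obstruction, Brooks' theorem would give $\chi(G)\le a+b=k$. This proves (1).

A low vertex $x$ of an obstruction has $d_A(x)=a$ and $d_B(x)=b$, so moving it preserves the weight. The move destroys its obstruction, leaving a smaller clique or a path. The only obstruction that the move can create is the new component $C$ containing $x$. By minimality, $C$ is an obstruction and the new partition is good. Finally, $C-x$ is a clique or a path, so it is the only component of the other part that contained a neighbor of $x$. ∎

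### Step 2. The extremal choice

Let $L$ be the subgraph induced by the low vertices. Choose $I\subseteq V(L)$ containing exactly one vertex of each block of $L$. To do this, list the blocks outward from a root block in each component, so that each shares at most one vertex with the union of its predecessors. Go through the list, and whenever a block has no vertex in $I$, add one of its vertices that lies in no earlier block. The set $I$ is independent, because every edge of $L$ lies in a block.

**Among all good partitions, choose $(A,B)$ so that the symmetric difference $A\,\triangle\,I$ is smallest.**

Let $K$ be an obstruction, and let $X$ be its set of low vertices. No vertex of $X$ lies in $A\,\triangle\,I$, since moving it would give a good partition with a smaller symmetric difference. If $K\subseteq A$, this means $X\subseteq I$, which contradicts $(*)$ because $I$ is independent. Therefore
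$$K\subseteq B,\qquad K\cong K_{b+1},\qquad |X|\ge3,\qquad X\cap I=\varnothing.$$

By Gallai's lemma, the block of $L$ containing the clique $X$ is complete. Let $y$ be the vertex of $I$ in this block. Then $y$ is a low vertex outside $X$ that is adjacent to all of $X$. In particular $y\notin K$. Since $K$ is a component of $G[B]$, we have $y\in A$.

### Step 3. The vertices of $X$ have the same closed neighborhood

Let $D$ be the component of $G[A]$ containing $y$, and let $P$ be the set of vertices that have degree $a-1$ in $D$.

Each $x\in X$ is adjacent to $y$. By the Lemma, $D+x$ is therefore an obstruction of the good partition $(A+x,\,B-x)$. This obstruction is $a$-regular, so the neighbors of $x$ in $A$ are exactly the vertices of $P$. Hence $|P|=a$, $y\in P$, and every vertex of $X$ has closed neighborhood
$$S=K\cup P.$$

Now fix $x\in X$ and apply the Lemma to the low vertex $y$ in the partition $(A+x,\,B-x)$. Since $y$ has a neighbor in the component $K-x$, the graph $(K-x)+y$ is an obstruction in the second part, and so it is complete. As $y$ is also adjacent to $x$, it is adjacent to all of $K$.

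### Step 4. Coloring $G$

For $v\in S$, let $\operatorname{out}(v)$ be the number of neighbors of $v$ outside $S$. We claim that there are distinct nonadjacent vertices $u,v\in S$ with
$$\operatorname{out}(u)+\operatorname{out}(v)\le k-1. \tag{$**$}$$

Suppose first that $P$ is a clique. The set $S$ has $k+1$ vertices and so is not a clique. Thus there are nonadjacent $u\in P$ and $v\in K$. The vertex $u$ is adjacent to all of $(P-u)\cup X$, and $v$ is adjacent to all of $(K-v)+y$. Hence
$$\operatorname{out}(u)\le(k+1)-(a+2)=b-1,\qquad \operatorname{out}(v)\le(k+1)-(b+1)=a,$$
which gives $(**)$.

If $P$ is not a clique, then the obstruction $D+x$ is not complete, so $a=2$ and $k=5$. Write $P=\{u,y\}$ and take $v=y$. The vertex $u$ is adjacent to all of $X$, so $\operatorname{out}(u)\le6-3=3$. The low vertex $y$ is adjacent to all of $K$, so $\operatorname{out}(y)\le5-4=1$. Again $(**)$ holds.

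Neither $u$ nor $v$ lies in $X$, since each vertex of $X$ is adjacent to the rest of $S$. By criticality, $G-S$ has a $k$-coloring. Extend it as follows.

1. Give $u$ and $v$ the same color. This is possible by $(**)$.
2. Color the rest of $S\setminus X$ greedily. Each of these vertices has at least three uncolored neighbors in $X$, and hence at most $k-2$ colored neighbors.
3. Color $X$ greedily. Each of its vertices has $k$ neighbors, two of which, $u$ and $v$, share a color.

This is a $k$-coloring of $G$, contradicting $\chi(G)=k+1$. ∎

## Appendix. Proof of Gallai's lemma

We include the standard argument for completeness. Put $k=\chi(G)-1$. Suppose that a block $F$ of $L$ contains a triangle but is not complete. Let $Q$ be a maximal clique of $F$ with $|Q|\ge3$. Since $F$ has no cut vertex, it contains a path $p\,w_1\cdots w_m\,q$ with $m\ge1$, distinct ends in $Q$, and interior outside $Q$. Choose a shortest such path. Some $r\in Q\setminus\{p,q\}$ is adjacent to no $w_i$. For $m=1$ this follows from the maximality of $Q$. For $m>1$, any edge $rw_i$ would give a shorter such path.

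Color $G-\{p,w_1,\dots,w_m,q,r\}$ with $k$ colors. The uncolored vertices all have degree $k$, so at least two colors are available at $r$ and at least three at $p$. Fix two colors $\alpha,\beta$ available at $r$, and give $p$ an available color other than these. Color $w_1,\dots,w_m,q$ greedily in this order; each has an uncolored neighbor when its turn comes. Finally, give $r$ a color in $\{\alpha,\beta\}$ not used on $q$. This $k$-colors $G$, a contradiction. ∎

## References

1. B. Bollobás and B. Manvel, Optimal vertex partitions, *Bull. London Math. Soc.* 11 (1979), 113–116.
2. R. L. Brooks, On colouring the nodes of a network, *Proc. Cambridge Philos. Soc.* 37 (1941), 194–197.
3. P. A. Catlin, Another bound on the chromatic number of a graph, *Discrete Math.* 24 (1978), 1–6.
4. D. W. Cranston and L. Rabern, Graphs with $\chi=\Delta$ have big cliques, *SIAM J. Discrete Math.* 29 (2015), 1792–1814. arXiv:1305.3526.
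5. T. Gallai, Kritische Graphen I, *Publ. Math. Inst. Hungar. Acad. Sci.* 8 (1963), 165–192.
6. H. A. Kierstead and A. V. Kostochka, Ore-type versions of Brooks' theorem, *J. Combin. Theory Ser. B* 99 (2009), 298–305.
7. A. V. Kostochka, L. Rabern and M. Stiebitz, Graphs with chromatic number close to maximum degree, *Discrete Math.* 312 (2012), 1273–1281.
8. A. V. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, *J. Combin. Theory Ser. B* 109 (2014), 73–101.
9. L. Lovász, On decomposition of graphs, *Studia Sci. Math. Hungar.* 1 (1966), 237–238.
10. L. Rabern, $\Delta$-critical graphs with small high vertex cliques, *J. Combin. Theory Ser. B* 102 (2012), 126–130. arXiv:1102.1023.
11. L. Rabern, Partitioning and coloring graphs with degree constraints, *Discrete Math.* 313 (2013), 1028–1034. arXiv:1202.5855.
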